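\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{The weak $L^1$ formula of Brezis, Van Schaftingen and Yung is an identity in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brezis, Van Schaftingen and Yung showed that the weak $L^1$ quasi-norm of $|u(y)-u(x)|/|y-x|^{N+1}$ on $\R^N\times\R^N$ is comparable to $\|\nabla u\|_{L^1}$. We prove that in all sufficiently large dimensions it is equal to an explicit multiple of $\|\nabla u\|_{L^1}$, for every $u\in W^{1,1}(\R^N)$. This gives the best constant in their endpoint inequality, also for $BV$ functions. The identity is false on the line.
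\end{abstract}

\section{Introduction}
For a measurable function $u:\R^N\to\R$ and $\lambda>0$ put
\[
\Phi_\lambda(u):=\lambda\,\mathcal L^{2N}\bigg(\Big\{(x,y)\;:\;\frac{|u(y)-u(x)|}{|y-x|^{N+1}}>\lambda\Big\}\bigg),\qquad
K_N:=\int_{S^{N-1}}|z_1|\,d\mathcal H^{N-1}(z).
\]
The starting point of this paper is the following theorem. For smooth compactly supported functions, with unspecified constants in (ii), it is due to H.~Brezis, J.~Van Schaftingen and P.-L.~Yung \cite{BVY1,BVY2}. In the form below it is due to A.~Poliakovsky \cite{Po}.

\begin{theorem}\label{known}
\begin{itemize}
\item[(i)] If $u\in W^{1,1}(\R^N)$, then $\lim_{\lambda\to\infty}\Phi_\lambda(u)=\frac{K_N}{N}\int_{\R^N}|\nabla u|$.
\item[(ii)] There is $C_N<\infty$ such that every $u\in BV(\R^N)$ satisfies
\begin{equation}\label{twosided}
\frac{K_N}{N+1}\,\|Du\|(\R^N)\le\sup_{\lambda>0}\Phi_\lambda(u)\le C_N\,\|Du\|(\R^N).
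\end{equation}
\end{itemize}
\end{theorem}

The constant on the left of \eqref{twosided} is attained by characteristic functions. The upper bound is proved in \cite{BVY1} by restricting $u$ to lines and applying Vitali's covering lemma, which costs a factor exponential in $N$. Two questions remain:
\begin{itemize}
\item[{\bf(i)}] What is the best constant $C_N$?
\item[{\bf(ii)}] Can $\Phi_\lambda(u)$, for $u\in W^{1,1}$, exceed its limit at some finite $\lambda$?
\end{itemize}
Our main result answers both in high dimensions.

\begin{theorem}\label{main}
There is $N_0$ such that, for every $N\ge N_0$, the best constant in \eqref{twosided} is $C_N=K_N/N$, and
\begin{equation}\label{identity}
\sup_{\lambda>0}\Phi_\lambda(u)=\frac{K_N}{N}\int_{\R^N}|\nabla u(x)|\,dx\qquad\text{for every }u\in W^{1,1}(\R^N).
\end{equation}
\end{theorem}

In view of Theorem \ref{known}(i), this follows from the case $\gamma=N$ of the next theorem, which concerns the family of functionals introduced by Brezis, Seeger, Van Schaftingen and Yung \cite{BSVY}.

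\begin{theorem}\label{general}
There is an absolute constant $\gamma_0$ with the following property. Let $N\ge15$ and $\gamma\ge\gamma_0$, and let $u\in L^1_{loc}(\R^N)$ be such that $Du$ is a finite measure. Then, for every $\lambda>0$,
\begin{equation}\label{sharp}
\lambda\iint_{\{|u(y)-u(x)|>\lambda|y-x|^{1+\gamma}\}}|y-x|^{\gamma-N}\,dx\,dy\le\frac{K_N}{\gamma}\,\|Du\|(\R^N).
\end{equation}
\end{theorem}

By \cite[Theorem 1.1]{BSVY}, if $u\in W^{1,1}$ then the left side of \eqref{sharp} tends to the right side as $\lambda\to\infty$. So the constant is optimal. Some restriction on the dimension is necessary:

\begin{proposition}\label{line}
If $N=1$, then for every $\gamma>0$ inequality \eqref{sharp} fails for some compactly supported Lipschitz function.
\end{proposition}

\begin{remark}
By Proposition \ref{line}, Theorem \ref{main} cannot be obtained by estimating each line separately. Our proof uses compactness and gives no numerical value of $N_0$. It does not decide the dimensions $2\le N<N_0$.
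\end{remark}

Much is now known about the limit $\lambda\to\infty$, partly in response to questions in \cite{Br,BSVY}. Sharp asymptotic lower bounds in $BV$ were found by Picenni \cite{Pi} and Lahti \cite{La}. Gobbino and Picenni \cite{GP} bounded the $\Gamma$-liminf from below, and Lin, Yang, Yang, Yuan and Zhang \cite{LYYYZ} proved $\Gamma$-convergence; see \cite{Pi2} for a recent account. Truncated differences like those in \eqref{defD} below are used in \cite{DYYZ}. To our knowledge, this literature does not determine the best constant in the upper bound of \eqref{twosided} in any dimension.

We now describe the proof. By slicing we may fix the dimension and regard $\e=1/(1+\gamma)$ as a small parameter. We write the difference of the two sides of \eqref{sharp} as a sum of local terms, each of the form $M+\e L$. Here $M\ge0$ measures the failure of $u$ to be monotone on segments, and $L$ is bounded. If $M$ is small, then $u$ is close to a function of one variable. This kind of rigidity is familiar from \cite{CKN,CSV}. For functions of one variable the limit of $L$ is an average of relative entropies, so it is positive unless $u$ is affine.

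The main difficulty is near affine functions, where equality holds. There, segments of every length that are almost tangent to the level sets contribute errors as large as $M$. We control their sum by a Fourier transform in the variable that labels the level sets. For each frequency the sum over lengths telescopes, and Jensen's inequality gives it the right sign.

Section \ref{sec:local} sets up the localization and states two local estimates. Theorem \ref{general} is deduced from them in Section \ref{sec:global}, and they are proved in Sections \ref{sec:A} and \ref{sec:B}. Section \ref{sec:line} treats the line. Two standard lemmas are placed in the Appendix.

We end the introduction with some open problems:
\begin{itemize}
\item[{\bf(a)}] What is the smallest admissible $N_0$?
\item[{\bf(b)}] Does \eqref{sharp} hold on convex domains?
\item[{\bf(c)}] Does \eqref{identity} hold for maps into $\R^m$, with $K_N|\nabla u|$ replaced by $\int_{S^{N-1}}|\nabla u\,z|\,d\mathcal H^{N-1}(z)$?
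\end{itemize}

\section{A localized form of the inequality}\label{sec:local}
In Sections \ref{sec:local}--\ref{sec:B} we work in $\R^n$ with $n=15$, we take $\gamma$ large, and we put $\e=1/(1+\gamma)$. Constants denoted by $c,C$ or hidden in $\lesssim$ do not depend on $\gamma$ or $u$. The symbol $\fint$ denotes the average over $\omega\in S^{n-1}$. The density of $\omega_1$ is $\rho(s)=c(1-s^2)_+^6$, a function of class $C^5$. We write $B_K=B(0,K)$, $\osc$ for the essential oscillation, and
\[
\beta(g;B):=\inf_{\ell\text{ affine}}\|g-\ell\|_{L^2(B)},\qquad
\Delta_{z,\sigma}g(w):=(1-\sigma)g(w-\sigma z)+\sigma g\big(w+(1-\sigma)z\big)-g(w).
\]

Let $u\in BV_{loc}\cap L^\infty_{loc}(\R^n)$ and $\zeta\in C_c^\infty(\R^n)$. Let $\bar\zeta=\bar\zeta(x,y)$ be the mean of $\zeta$ on the segment $[x,y]$. With $y=x+t\omega$ and $s=(u(y)-u(x))/t$, define for a function $F$
\[
P_t[F]:=\fint\!\!\int\bar\zeta\,F(s)\,dx,\qquad
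R_t[F]:=\fint\!\!\int\big(\zeta(x)+\zeta(y)-2\bar\zeta\big)F(s)\,dx .
\]
We have $P_t[1]=\int\zeta$ and $R_t[1]=0$. For fixed $x$ and $\omega$,
\begin{equation}\label{dzeta}
t\,\partial_t\bar\zeta(x,x+t\omega)=\zeta(y)-\bar\zeta .
\end{equation}
Let $s_1,s_2$ be the difference quotients of $u$ on $[w-\sigma t\omega,w]$ and on $[w,w+(1-\sigma)t\omega]$. The averaged gap in Jensen's inequality is
\[
J_t[F]:=\fint\!\!\int_0^1\!\!\int\zeta(w)\Big(\sigma F(s_1)+(1-\sigma)F(s_2)-F\big(\sigma s_1+(1-\sigma)s_2\big)\Big)\,dw\,d\sigma .
\]
A change of variables in each of the three terms gives $t^2J_t=\int_0^t(R_r+2P_r)\,r\,dr-t^2P_t$. Hence, whenever the integrals converge and $P_t$ is differentiable,
\begin{equation}\label{Lambda}
\Lambda_t[F]:=R_t[F]-t\,\partial_tP_t[F]=t^{-1}\partial_t\big(t^2J_t[F]\big).
\end{equation}
The same holds if $F$ also depends on $\omega$. If $J_t[F]\to0$ as $t\to0$, then
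\begin{equation}\label{telescope}
\int_0^T\Lambda_t[F]\,\frac{dt}t=J_T[F]+2\int_0^TJ_t[F]\,\frac{dt}t ,
\end{equation}
and this is non-negative when $F$ is convex and $\zeta\ge0$.

For $F(s)=|s|$ we have $P_t\to\fint\!\int\zeta\,d|\partial_\omega u|$ and $R_t=O(t^2)$ as $t\to0$, so $J_t\to0$. We denote the quantity \eqref{telescope} in this case by
\begin{equation}\label{defM}
M^\zeta(T)=\fint\!\!\int\zeta\,d|\partial_\omega u|-P_T[|s|]+\int_0^TR_t[|s|]\,\frac{dt}t .
\end{equation}
We also write $\cN(K,T)$ for $\int_0^TJ_t[|s|]\,dt/t$ computed with $\one_{B_K}$ in place of $\zeta$. It measures the non-monotonicity of $u$ on segments of length at most $T$.

The local deficit is
\begin{equation}\label{defD}
\cD^\zeta(u):=\fint\!\!\int\zeta\,d|\partial_\omega u|-\int_0^\infty P_t\big[\one_{\{|s|\ge t^\gamma\}}\big]\,d(t^\gamma)+\int_0^\infty R_t\big[(|s|-t^\gamma)_+\big]\frac{dt}t .
\end{equation}
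It is linear in $\zeta$, and its last term disappears on summing over a partition of unity.

We call $(u,\zeta)$ \emph{admissible} if the following conditions hold, with absolute constants that are fixed in Section \ref{sec:global}.
\begin{itemize}
\item[(H1)] $0\le\zeta\in C_c^\infty(B_5)$, $\zeta\ge c_*>0$ on $B_4$, and $\|\zeta\|_{C^j}\le C_j$ for all $j$.
\item[(H2)] $\osc_{B(y,t)}u\le10^{-3}t^{1+\gamma}$ whenever $t\ge1+\e|y|$.
\item[(H3)] If $\ell$ is affine and $\|u-\ell\|_{L^2(B_{30})}\le c$, then $\|u-\ell\|_{L^\infty(B_{25})}\le C\|u-\ell\|_{L^2(B_{30})}^{1/16}$.
\end{itemize}
By (H2), the oscillation of $u$ on each fixed ball is bounded independently of $\gamma$. Since $10^{-3}e^5<1/6$, we also have
\begin{equation}\label{short}
|u(y)-u(x)|\le\tfrac16\max\{1,|y-x|\}^{1+\gamma}\quad\text{for a.e. $(x,y)$ such that $[x,y]$ meets $\supp\zeta$.}
\end{equation}
Put
\[
\cS(u):=\cN(1,1)+\e\,\beta(u;B_1)^2 .
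\]
The first local estimate holds for all admissible pairs, but it has an additive error. The second removes this error near non-constant affine functions.

\begin{proposition}\label{propA}
There is $c>0$ such that for every $\eta>0$ one can find $K$ for which, if $\gamma$ is large enough, every admissible pair satisfies
\[
\cD^\zeta(u)\ge c\,\cS(u)-\sqrt\e\,\cN(K,\tfrac12)-\eta\e .
\]
\end{proposition}

\begin{proposition}\label{propB}
There is $c>0$ such that for every $\eta>0$ one can find $A_0>0$ for which the following holds if $\gamma$ is large enough. Let $(u,\zeta)$ be admissible, let $A:=\beta(u;B_{30})\le A_0$, and suppose that the affine function $\ell$ realizing $\beta(u;B_{30})$ has $|\nabla\ell|\ge10^{-4}$. Then
\[
\cD^\zeta(u)\ge c\,\cS(u)-\eta\big(\cN(20,\tfrac12)+\e A^2\big).
\]
\end{proposition}

Both proofs start from the identity in Lemma \ref{lem:id} below. To state it we introduce the symmetric bilinear forms
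\[
P_t(f,g):=\frac1t\fint\!\!\int\bar\zeta\,f(x)g(y)\,dx,\qquad
R_t(f,g):=\frac1t\fint\!\!\int\big(\zeta(x)+\zeta(y)-2\bar\zeta\big)f(x)g(y)\,dx,
\]
and $\Lambda_t(f,g):=R_t(f,g)-t\partial_tP_t(f,g)$. By Lemma \ref{fourier}, for $t\le1$ and $j\le2$,
\begin{equation}\label{bilinear}
|(t\partial_t)^jP_t(f,g)|+|(t\partial_t)^jR_t(f,g)|\lesssim\min\big\{t^{-1}\|f\|_{L^2(B_7)}\|g\|_{L^2(B_7)},\ t^{-5}\|f\|_{H^{-2}}\|g\|_{H^{-2}}\big\}.
\end{equation}
With $S=\{k<u\le k+\tau\}$, let
\begin{equation}\label{slabs}
\cP(t,\tau):=P_t\big[(\tau/t-|s|)_+\big]=\int_\R P_t(\one_S,\one_S)\,dk ,
\end{equation}
and define $\cR(t,\tau)$ in the same way from $R_t$. By \eqref{bilinear}, the functions $\cP$, $t\partial_t\cP$ and $\cR$ are continuous and are $O(\tau/t)$. For $b\in C^1([0,1])$ set
\begin{align}
L_{\e,b}(u)&:=\int_0^1\Big(b\,\big(\cR-(1-\e)t\partial_t\cP\big)+\tau b'\,\cP\Big)\frac{d\tau}\tau-b(1)\cP(1,1)\label{L1}\\
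&\phantom{:}=\int_0^1b\,\big(\cR-t\partial_t\cP-\tau\partial_\tau\cP\big)\frac{d\tau}\tau .\label{L2}
\end{align}
Here $b=b(\tau)$, everything is evaluated at $t=\tau^\e$, and $\partial_\tau$ is the left derivative. The two expressions agree by integration by parts along this curve. We also allow $\e=0$, in which case $t\equiv1$.

\begin{lemma}\label{lem:id}
\begin{itemize}
\item[(i)] For admissible pairs, $\cD^\zeta(u)=M^\zeta(1)+\e L_{\e,1}(u)$ and $|L_{\e,1}(u)|\le C$.
\item[(ii)] If $\e_j\to0$, $\zeta_j\to\zeta$ in $C^\infty$ with supports in $B_5$, and $u_j\to u$ in $L^1(B_7)$, then $L_{\e_j,1}(u_j)\to L_{0,1}(u)$.
\item[(iii)] $L_{0,b}(u)=\Lambda_1[\Psi_b]$, where $\Psi_b(s):=\int_0^1b(m)(m-|s|)_+\,dm/m$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{short}, only $t\le1$ contributes to \eqref{defD}, and $|s|\le1$ when $t=1$. Subtracting \eqref{defM}, and writing $\tau=t^{1+\gamma}$, we get
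\[
\cD^\zeta(u)-M^\zeta(1)=\int_0^1P_t\big[\one_{\{|s|<t^\gamma\}}\big]\,d(t^\gamma)-\cP(1,1)+\int_0^1\cR(t,\tau)\frac{dt}t .
\]
The first integral equals $(1-\e)\int_0^1\partial_\tau\cP\,d\tau=(1-\e)\big(\cP(1,1)-\int_0^1\partial_t\cP\,dt\big)$. Since $dt/t=\e\,d\tau/\tau$, this gives the identity in (i). The integrand of \eqref{L1} with respect to $d\tau$ is $O(\tau^{-\e})$, which gives the bound.

The slabs $S_j$ of $u_j$ satisfy $\int\|\one_{S_j}-\one_S\|_{L^2(B_7)}^2dk\le2\|u_j-u\|_{L^1(B_7)}$. So (ii) follows from \eqref{bilinear} and dominated convergence. For (iii), differentiate $P_t[\Psi_b]=\int_0^tb(\tau/t)\cP(t,\tau)\,d\tau/\tau$ at $t=1$.
\end{proof}

\section{Proof of Theorem \ref{general}}\label{sec:global}
In this section we assume Propositions \ref{propA} and \ref{propB}. Put
\[
E(u):=\int_0^\infty\!\!\fint\big|\{x:|u(x+t\omega)-u(x)|\ge t^{1+\gamma}\}\big|\,d(t^\gamma),\qquad V(u):=\fint\!\!\int d|\partial_\omega u| .
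\]
It is enough to prove that $E(u)\le V(u)$ for $u\in C_c^\infty(\R^n)$ and large $\gamma$. Indeed, integrating over the translates of an $n$-dimensional subspace of $\R^N$ and averaging over the subspace gives the same inequality in $\R^N$, $N\ge n$. Applied to $u/\lambda$, it implies \eqref{sharp} for $u\in C_c^\infty(\R^N)$. A general $u$ is, up to an additive constant, an a.e.\ limit of such functions $u_j$ with $\int|\nabla u_j|\to\|Du\|(\R^N)$, and Fatou's lemma applies.

\medskip\noindent\emph{Step 1: an extremal function.}
Suppose that $E(u_0)>V(u_0)$ for some $u_0\in C_c^\infty(\R^n)$. Extend $u_0$ periodically, with a very large period. From now on $E$ and $V$ are computed with $x$ in one period cell. On the class of periodic $BV_{loc}$ functions with $|u|\le\|u_0\|_\infty$, the functional $E$ is bounded and upper semicontinuous for $L^1_{loc}$ convergence. Hence $E-V$ has a maximizer $u$ in this class, and $E(u)>V(u)$.

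\medskip\noindent\emph{Step 2: the local scale.}
Let $r_*(y)$ be the largest $t\ge0$ such that $\osc_{B(y,t')}u\ge10^{-3}t^{1+\gamma}$ for all $t'>t$. This function is periodic, upper semicontinuous, and bounded independently of the period. For a small $r_0>0$ put
\[
r(x):=\max\Big\{r_0,\ \max_y\big(r_*(y)-\e|x-y|\big)\Big\},\qquad u_x(\xi):=r(x)^{-1-\gamma}\,u\big(x+r(x)\xi\big).
\]
Then $r$ is $\e$-Lipschitz and every $u_x$ satisfies (H2).

We check (H3) for $v=u_x$ by De Giorgi's iteration. Both $E$ and $V$ are multiplied by the same factor under the rescaling, so $v$ is also a maximizer. Let $B=B(y,\varrho)\subset B_{30}$ and $k\ge\operatorname{ess\,inf}_{B_{30}}v$. Compare $v$ with the function obtained by replacing it with $\min\{v,k\}$ in $B$ and its periodic copies. By (H2), a pair counted by $E$ with an endpoint in $B_{30}$ has length at most $1+31\e$. So $E$ decreases by at most $C|G(k,\varrho)|$, where $G(k,\varrho):=B\cap\{v>k\}$. By maximality, for a.e.\ $\varrho$,
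\[
\|D(v-k)_+\|(B)\le\int_{\partial B}(v-k)_+\,d\mathcal H^{n-1}+C|G(k,\varrho)| .
\]
Since $(v-k)_+\le C$ in $B_{30}$, Sobolev's inequality and an average over the radius give
\[
(k'-k)\,|G(k',\varrho')|^{1-1/n}\le C\,|G(k,\varrho)|/(\varrho-\varrho')\qquad(k<k',\ \varrho'<\varrho\le1).
\]
Iterating with levels $k+\varrho(1-2^{-j})$ and radii $\varrho(1+2^{-j})/2$, we find that $|G(k,\varrho)|\le c\varrho^{2n}$ implies $v\le k+\varrho$ a.e.\ in $B(y,\varrho/2)$. Now let $A=\|v-\ell\|_{L^2(B_{30})}$ be small, so that $|\nabla\ell|\le C$. Take $k=\sup_B\ell+\varrho$. Then $|G(k,\varrho)|\le A^2/\varrho^2$, and the criterion is met for $\varrho=CA^{1/(n+1)}$. The same argument applies to $-v$, and (H3) follows.

\medskip\noindent\emph{Step 3: a partition of unity.}
Choose a maximal periodic family of disjoint balls $B(x_i,r_i/8)$, where $r_i=r(x_i)$. The balls $B(x_i,r_i/2)$ cover $\R^n$. Normalizing bump functions equal to $1$ on $B(x_i,4r_i)$ and supported in $B(x_i,5r_i)$, we get a partition of unity whose rescaled members $\zeta_i$ satisfy (H1). Put $u_i=u_{x_i}$ and $\mu_i=r_i^{n+\gamma}$. Summing over one period,
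\begin{equation}\label{sum}
V(u)-E(u)=\sum_i\mu_i\,\cD^{\zeta_i}(u_i).
\end{equation}
Fix $K$. If $|x_i-x_j|\le(K+1)r_i$, then $r_j/r_i=1+O(K\e)$, so $r_j^\gamma$ and $r_i^\gamma$ are comparable. Moreover, two balls $B(x_j,r_j)$ whose halves meet overlap in a ball of comparable radius, so affine approximations can be chained from one ball to the next. Thus, for $\e$ small in terms of $K$,
\begin{equation}\label{overlap}
\sum_i\mu_i\Big(\cN_i(K,\tfrac12)+\e\beta(u_i;B_K)^2\Big)\le C_K\,\Sigma,\qquad\Sigma:=\sum_i\mu_i\,\cS(u_i)<\infty ,
\end{equation}
where $\cN_i$ refers to $u_i$.

Fix $\eta$ in Proposition \ref{propB} so that $\eta C_{30}\le c/4$, where $c$ is the smaller of the constants in the two propositions. This determines $A_0$, which we may decrease. For $p\in\R^n$ let $A(p)=\beta(u_p;B_{30})$, and let $a(p)$ be the norm of the gradient of the corresponding affine function. Call $i$ \emph{good} if $A(x_i)\le A_0$ and $a(x_i)\ge10^{-4}$, and \emph{bad} otherwise.

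\medskip\noindent\emph{Step 4: the bad indices.}
We claim that
\begin{equation}\label{bad}
\sum_{i\text{ bad}}\mu_i\le CA_0^{-2}\sum_j\mu_j\,\beta(u_j;B_{40})^2+C'r_0^\gamma ,
\end{equation}
where $C'$ depends on the period. The last term accounts for the indices with $r_i=r_0$.

Let $i$ be bad with $r_i>r_0$, and let $y$ realize the maximum defining $r(x_i)$. Then $r(p)=r_*(y)-\e|p-y|$ on the segment $[y,x_i]$. Suppose that $A(p)\le A_0$ on this whole segment. Since $\osc_{B_2}u_y\ge10^{-3}$, condition (H3) gives $a(y)\ge2\cdot10^{-4}$. Walk from $y$ to $x_i$ by steps $p\to p'$ of length $r(p)$, the last step being possibly shorter. Comparing the two affine approximations gives
\[
a(p')\ge\big(r(p)/r(p')\big)^\gamma\big(a(p)-CA_0\big).
\]
The first factor is at least $2$ for a full step and at least $1$ for the last one. For small $A_0$ we get $a(x_i)\ge10^{-4}$, so $i$ would be good.

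Hence there is a point $p$ with $A(p)>A_0$ and $r_i=r(p)-\e|x_i-p|$. Assign to $i$, compatibly with the periods, an index $j$ with $p\in B(x_j,r_j/2)$. Then $\beta(u_j;B_{40})\ge cA_0$. Since $\mu_i\lesssim\int_{B(x_i,r_i/8)}r^\gamma$, the sum of $\mu_i$ over the indices assigned to a given $j$ is at most
\[
C\int_{\R^n}\big((1+2\e)r_j-\e|x-x_j|\big)_+^\gamma\,dx\lesssim\mu_j\int_{\R^n}e^{-|\xi|/2}\,d\xi\lesssim\mu_j .
\]
This proves \eqref{bad}.

\medskip\noindent\emph{Step 5: conclusion.}
In \eqref{sum}, apply Proposition \ref{propB} to the good indices. Apply Proposition \ref{propA}, with a parameter $\eta'\le1$ and the corresponding $K$, to the bad ones. By \eqref{overlap} and \eqref{bad},
\[
V(u)-E(u)\ge\Big(\tfrac34c-\eta'CC_{40}A_0^{-2}-\sqrt\e\,C_K\Big)\Sigma-C'r_0^\gamma .
\]
Choose first $\eta'$ small and then $\gamma_0$ large, so that the bracket is positive for $\gamma\ge\gamma_0$. These choices do not depend on $u$, on the period or on $r_0$. Letting $r_0\to0$ gives $V(u)\ge E(u)$, a contradiction.\qed

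\section{Proof of Proposition \ref{propA}}\label{sec:A}
Let $c\le c_*$ be a small constant, fixed at the end. If the statement fails, there are $\eta>0$ and a sequence of admissible pairs $(u_j,\zeta_j)$ violating it, with $\e_j\to0$ and $K_j\to\infty$. Since $M^\zeta(1)\ge2c_*\cN(1,1)$, Lemma \ref{lem:id}(i) gives
\begin{equation}\label{violA}
\tfrac12M^{\zeta_j}(1)+\sqrt{\e_j}\,\cN(K_j,\tfrac12)+\e_jL_{\e_j,1}(u_j)<\e_j\big(c\,\beta(u_j;B_1)^2-\eta\big).
\end{equation}
In particular $M^{\zeta_j}(1)\to0$ and $\cN(K_j,\frac12)\to0$.

After subtracting constants, the $u_j$ are locally uniformly bounded. Averaging \eqref{defM} over $T\in(\frac14,\frac12)$, with an arbitrary cut-off in place of $\zeta$, and using \eqref{telescope}, we see that they are bounded in $BV_{loc}$. So we may assume that $u_j\to u$ a.e.\ and $\zeta_j\to\zeta$ in $C^\infty$. By Fatou's lemma,
\begin{equation}\label{between}
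u(w)\text{ lies between }u(w-\sigma z)\text{ and }u(w+(1-\sigma)z)
\end{equation}
for a.e.\ $(w,z,\sigma)$ with $|z|<\frac12$, and also for a.e.\ $(w,z,\sigma)$ with $|z|<1$ and $\zeta(w)>0$.

We claim that $u$ depends on one variable. Let $G$ be $\{u>k\}$ or its complement. Let $x,y$ be density points of $G$ with $|x-y|<\frac12$, and let $w_0=(1-\sigma_0)x+\sigma_0y$, $0<\sigma_0<1$. Choose $(w,z,\sigma)$ uniformly in a product of small balls of equal radii around $(w_0,y-x,\sigma_0)$. Both endpoints in \eqref{between} belong to $G$ with probability close to one, and hence so does $w$. Thus $w_0$ is a density point of $G$. So in each ball of diameter less than $\frac12$, the density points of $\{u>k\}$ and those of its complement form disjoint convex sets that fill the ball up to a null set. Unless one of them is empty, they are separated by a hyperplane. It follows that the essential boundary of $\{u>k\}$ is a union of disjoint complete hyperplanes. Hyperplanes belonging to different levels cannot cross, because the superlevel sets are nested. Hence all of them are parallel, and after a rotation $u=u(x_1)$.

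For $|s|\le1$ we have $\Psi_1(s)=1-|s|+|s|\log|s|$. By \eqref{between}, $J_t[|s|]=0$ for $t\le1$. Using Lemma \ref{lem:id}(iii), \eqref{short} and \eqref{Lambda}, we obtain
\[
L_{0,1}(u)=\partial_t\big|_{t=1^-}\,t^2J_t\big[|s|\log|s|\big].
\]
Let $d_1,d_2$ be the absolute increments of $u$ on $[w-\sigma le_1,w]$ and on $[w,w+(1-\sigma)le_1]$, and put
\[
H(l):=\int\zeta(w)\int_0^1\Big(d_1\log\frac{d_1}\sigma+d_2\log\frac{d_2}{1-\sigma}-(d_1+d_2)\log(d_1+d_2)\Big)d\sigma\,dw .
\]
The two increments have the same sign, so $t^2J_t[|s|\log|s|]=\int\rho(l/t)H(l)\,dl$. As $d_1+d_2\le1$, Pinsker's inequality shows that the inner integrand of $H$ is at least $2|\Delta_{le_1,\sigma}u(w)|^2$. Therefore, by Lemma \ref{whitney} with $r=\frac12$ and $Z=\{z\in B_{1/2}:|z_1|>\kappa'\}$ for a small $\kappa'$,
\[
L_{0,1}(u)=\int_{-1}^1\big(-l\rho'(l)\big)H(l)\,dl\ge c'\beta(u;B_1)^2
\]
with an absolute constant $c'>0$. On the other hand, \eqref{violA} and Lemma \ref{lem:id}(ii) give $L_{0,1}(u)\le c\,\beta(u;B_1)^2-\eta$. This is impossible if $c\le c'$.\qed

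\section{Proof of Proposition \ref{propB}}\label{sec:B}
The case $A=0$ is trivial, since $M^\zeta(1)$ and \eqref{L2} vanish for affine functions. Again let $c$ be a small constant and argue by contradiction. We obtain $\eta>0$ and a sequence of admissible pairs, whose index we suppress, with $\e\to0$, $0<A\to0$ and
\begin{equation}\label{violB}
\cD^\zeta(u)<c\,\cS(u)-\eta X,\qquad\text{where}\quad X:=\cN+\e A^2,\quad\cN:=\cN(20,\tfrac12).
\end{equation}
The symbols $o(\cdot)$ refer to this sequence. After a rotation and the subtraction of a constant,
\[
u=a\,(x_1+\f)\ \text{ in }B_{25},\qquad10^{-4}\le a\le1,\qquad\|\f\|_{L^2}\lesssim A,\qquad\alpha:=\|\f\|_{L^\infty}\lesssim A^{1/16}.
\]
We set $\f=0$ outside $B_{25}$, which does not affect $M^\zeta$, $L_{\e,b}$, $\cS$ or $\cN$. We may assume that $a$ converges and that $\zeta$ converges in $C^\infty$. Points are written $x=(x_1,x')$, and primes refer to $\R^{n-1}$. Put $t_1:=A^{1/100}$, so that $\alpha t_1^{-5}\lesssim A^{1/80}$.

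\medskip\noindent\emph{Step 1: displacement of the level sets.}
For $k\in\R$ let $H_k=\one_{\{x_1>k\}}$ and $f_k=\one_{\{x_1+\f>k\}}-H_k$. The function $f_k$ has the sign of $k-x_1$ and vanishes for $|x_1-k|>\alpha$. Define
\[
h_k(x'):=\int f_k\,dx_1,\qquad m_k(x'):=\int|x_1-k|\,|f_k|\,dx_1,\qquad i_k:=m_k-\tfrac12h_k^2 .
\]
Since $|f_k|\le1$, we have $i_k\ge0$ and $(\int|f_k|\,dx_1)^2\le4m_k$. Also $\int m_k\,dk=\frac12\int\f^2dx_1$. For $g\in L^2(\R^{n-1})$ let $g\delta_k$ denote the measure with density $g$ on the hyperplane $\{x_1=k\}$. A function $\chi\in H^2(\R^n)$ satisfies $\|\sup_{x_1}(|\chi|+|\partial_1\chi|)\|_{L^2(dx')}\lesssim\|\chi\|_{H^2}$. By duality,
\begin{equation}\label{approx}
\begin{gathered}
\int\big(\|f_k\|_{H^{-2}}^2+\|h_k\|_{L^2}^2\big)dk\lesssim A^2,\qquad
\int\|f_k-h_k\delta_k\|_{H^{-2}}^2\,dk\lesssim\alpha^2A^2,\\
\|g\delta_k\|_{H^{-2}}\lesssim\|g\|_{L^2},\qquad\|g\delta_k-g\delta_{k+d}\|_{H^{-2}}\lesssim d\,\|g\|_{L^2}.
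\end{gathered}
\end{equation}

We next show that $\cN$ controls the distance of $h_k$ from affine functions. Fix $k,w',z',\sigma$. Let $\chi_-,\chi_0,\chi_+$ be the values of $H_k+f_k$ at $w-\sigma z$, $w$, $w+(1-\sigma)z$. The indicator that this triple is not monotone is $\chi_0-\chi_-\chi_0-\chi_0\chi_++\chi_-\chi_+$. Expand it in powers of $f_k$ and integrate in $w_1$ and $z_1$. With subscripts $-,0,+$ for the values on the three vertical lines, the result is
\[
\frac{m_0+(1-\sigma)^2m_-+\sigma^2m_+}{\sigma(1-\sigma)}-\frac{h_-h_0}\sigma-\frac{h_0h_+}{1-\sigma}+h_-h_+
\ \ge\ \frac{\frac12|\Delta_{z',\sigma}h_k(w')|^2+i_k(w')}{\sigma(1-\sigma)} .
\]
For $\sigma\in[\frac18,\frac78]$, only $|w_1-k|\le\alpha$ and $|z_1|\le16\alpha$ contribute. The integral of the same indicator over $k$ is $|z|/(2a)$ times the Jensen gap appearing in $J_{|z|}[|s|]$. Define the quadratic form
\[
\cB_t(g):=t^{-n-1}\int_{B'_6}\beta\big(g;B'(x',2t)\big)^2dx',\qquad\text{and put}\qquad\cB(t):=\int_{-7}^7\cB_t(h_k)\,dk .
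\]
Apply Lemma \ref{whitney} with $r=t/4$ and $Z=\{\kappa't<|z'|<t/4\}$. For $t_1\le t\le1$ it gives $\cB(t)\lesssim\cN(20,t/2)-\cN(20,\kappa't)$. Hence
\begin{equation}\label{carleson}
\sup_{t_1\le t\le1}\cB(t)+\int_{t_1}^1\cB(t)\frac{dt}t+\int_{-7}^7\int_{B'_6}i_k\,dx'dk\lesssim\cN .
\end{equation}

\medskip\noindent\emph{Step 2: quadratic forms on a hyperplane.}
In this step and the next, $\zeta$ may be any function in a bounded subset of $C^\infty$ with support in $B_5$. We have
\[
P_t(g\delta_k,g\delta_k)=\rho(0)\,t^{-2}\fint_{S^{n-2}}\!\int\bar\zeta\,g(x')g(x'+t\omega')\,dx',
\]
where $\bar\zeta$ is computed in $\{x_1=k\}$, and similarly for $R_t$. Write $2g(x')g(y')=g(x')^2+g(y')^2-(g(y')-g(x'))^2$ and use \eqref{dzeta}. This gives
\begin{equation}\label{split}
\Lambda_t(g\delta_k,g\delta_k)=Y_t^k(g)-Q_t^k(g),\qquad Y_t^k(g):=\rho(0)\,t^{-2}\int Z_t(k,x')\,g(x')^2dx' .
\end{equation}
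Here $Z_t(x):=\zeta(x)+\fint_{S^{n-2}}\bar\zeta(x,x+t\omega')$, and $Q_t^k(g)$ is $\rho(0)/2$ times the quantity $\Lambda_t[s^2]$ formed in $\R^{n-1}$ from the function $g$ and the weight $\zeta(k,\cdot)$.

By \eqref{Lambda} and density, $Q_t^k(g)$ is unchanged when an affine function is added to $g$. Decompose the weight by a partition of unity at scale $t$, subtract an affine function on each piece, and apply Lemma \ref{fourier} after rescaling. For $j=0,1$ and $t\le1$ this yields
\begin{equation}\label{Qbound}
|(t\partial_t)^jQ_t^k(g,\tilde g)|\lesssim[g]_t\,[\tilde g]_t,\qquad[g]_t^2:=\min\big\{\cB_t(g),\,t^{-2}\|g\|_{L^2(B'_6)}^2\big\}.
\end{equation}

If $\zeta\ge0$ and $0<t_0<T\le1$, we claim that
\begin{equation}\label{Qpos}
\int_{t_0}^TQ_t^k(g)\frac{dt}t\ge-C\,\cB_{t_0}(g)^{1/2}\Big(\cB_{t_0}(g)+\int_{t_0}^1\cB_t(g)\frac{dt}t\Big)^{1/2}.
\end{equation}
Let $g^\flat$ be a radial mollification of $g$ at scale $t_0$. In $L^2(B'_6)$ we have $t_0^{-2}\|g-g^\flat\|^2+t_0^2\|\nabla^2g^\flat\|^2\lesssim\cB_{t_0}(g)$. By \eqref{telescope},
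\[
\int_0^TQ_t^k(g^\flat)\frac{dt}t\ge0\qquad\text{and}\qquad\int_0^{t_0}Q_t^k(g^\flat)\frac{dt}t\lesssim t_0^2\|\nabla^2g^\flat\|^2 .
\]
By \eqref{Qbound}, $|Q_t^k(g)-Q_t^k(g^\flat)|\lesssim(t_0/t)\cB_t(g)^{1/2}\cB_{t_0}(g)^{1/2}+(t_0/t)^2\cB_{t_0}(g)$. These estimates prove \eqref{Qpos}.

Finally we linearize the non-monotonicity. We claim that, for $t_1\le t\le1$,
\begin{equation}\label{linM}
\Lambda_t[|s|]=2a\int\Big(Q_t^k(h_k)+2\rho(0)t^{-2}\int Z_t(k,x')\,i_k\,dx'\Big)dk+O(\alpha t^{-5}A^2).
\end{equation}
The layer-cake formula, and the vanishing of $\Lambda_t$ on affine functions, give
\[
\Lambda_t[|s|]=2a\int\big(\Lambda_t(f_k,1-2H_k)-\Lambda_t(f_k,f_k)\big)dk .
\]
By \eqref{dzeta}, $\Lambda_t(f_k,1-2H_k)=\int f_k\Gamma\,dx$, where, with $p=x_1-k$,
\[
\Gamma=-\frac{\zeta(x)}t\int_{-p/t}^{p/t}\rho\ -\ \frac{2p}{t^2}\,\rho\Big(\frac pt\Big)\fint_{\{\omega_1=-p/t\}}\bar\zeta\ =\ -\frac{2\rho(0)p}{t^2}Z_t(k,x')+O(p^2t^{-3}).
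\]
So this term equals $\rho(0)t^{-2}\int Z_t\,(h_k^2+2i_k)\,dx'$, up to an error allowed in \eqref{linM}. In the other term, replace $f_k$ by $h_k\delta_k$, using \eqref{bilinear} and \eqref{approx}, and apply \eqref{split}. This proves \eqref{linM}.

\medskip\noindent\emph{Step 3: telescoping for each frequency in $k$.}
Fix $0<\tau_1<\tau_0\le10^{-4}$ and a smooth non-increasing function $b$ with $b=1$ on $[0,\tau_1]$, $b=0$ on $[\tau_0,1]$ and $|\tau b'|\le1$. Terms written $o(\cdot)$ may depend on $b$. Along the curve $\tau=t^{1+\gamma}$ we write $d=\tau/a$, and we put $t_2:=A^{3\e}$. We claim that, if $\zeta\ge0$,
\begin{equation}\label{key}
M^\zeta(1)\ge a\int_{t_2}^1b(\tau)\int Q_t^k(h_k-h_{k+d})\,dk\,\frac{dt}t-o(X).
\end{equation}

If $\log(1/A)\le\e^{-1/2}$, then $\log(1/t_2)\le3\sqrt\e$. The integral in \eqref{key} is then $O(\sqrt\e\,\cN)$ by \eqref{Qbound} and \eqref{carleson}, and \eqref{key} follows from $M^\zeta(1)\ge0$. So assume $\log(1/A)>\e^{-1/2}$. Every fixed positive power of $A$ is then $o(\e)$.

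By \eqref{carleson} there is $t_0\in[t_1,t_1^{1/2}]$ with $\cB(t_0)\lesssim\cN/\log(1/A)$. Put $T_1=\tau_1^\e$, so that $t_0<t_2<T_1$ and $\log(1/T_1)\to0$. We have $M^\zeta(1)\ge\int_{t_0}^1\Lambda_t[|s|]\,dt/t$, because $M^\zeta(t_0)\ge0$. Insert \eqref{linM}, drop the non-negative term containing $i_k$, and discard the interval $(T_1,1)$ at a cost $o(X)$. It remains to prove that
\begin{equation}\label{key2}
\int_{t_0}^{T_1}\!\!\int\Big(2Q_t^k(h_k)-\one_{\{t>t_2\}}Q_t^k(h_k-h_{k+d})\Big)dk\,\frac{dt}t\ge-o(X).
\end{equation}

Fix a small $\nu>0$ and a smooth partition $\sum_j\chi_j(k)^2=1$, with $\chi_j$ supported in $|k-k_j|\le\nu$. In the $j$-th term replace $Q_t^k$ by $Q_t^{k_j}$. Since $Q_t^k$ is linear in the weight, \eqref{Qbound} and \eqref{carleson} bound the total error by $C\nu\cN$. Next replace $\chi_j(k)h_{k+d}$ by $\chi_j(k+d)h_{k+d}$. This costs at most $C_\nu\,\cN\int d\,\frac{dt}t=O(C_\nu\e\cN)$.

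Let $g_\xi$ be the unitary Fourier transform of $k\mapsto\chi_j(k)h_k$. Extend the quadratic forms to complex functions as Hermitian forms. By Plancherel's theorem, the $j$-th term has become
\[
2\int_\R\int_{t_0}^{T_1}c_\xi(t)\,Q_t^{k_j}(g_\xi)\,\frac{dt}t\,d\xi,\qquad
c_\xi(t):=\begin{cases}1,&t\le t_2,\\ \cos(\xi d),&t>t_2.\end{cases}
\]
Let $T(\xi)$ be the point of $[t_2,T_1]$ nearest to the solution $t$ of $|\xi|d=1$. The integrals of $(\cos y-\one_{\{y<1\}})/y$ over subintervals of $(0,\infty)$ are uniformly bounded, and $dt/t=\e\,dy/y$ for $y=|\xi|d$. Hence the primitive of $(c_\xi-\one_{\{t<T(\xi)\}})/t$ that vanishes at $t_0$ is $O(\e)$, uniformly in $\xi$. Integrating by parts and using \eqref{Qbound}, we get
\[
\int_{t_0}^{T_1}c_\xi\,Q_t^{k_j}(g_\xi)\frac{dt}t\ge\int_{t_0}^{T(\xi)}Q_t^{k_j}(g_\xi)\frac{dt}t-C\e\Big(\cB_{T_1}(g_\xi)+\int_{t_0}^1\cB_t(g_\xi)\frac{dt}t\Big).
\]
Now apply \eqref{Qpos} and integrate in $\xi$. Only indices with $|k_j|<5$ matter, and for them $\int\cB_t(g_\xi)\,d\xi\le\cB(t)$. By the Cauchy--Schwarz inequality and the choice of $t_0$, each term is at least $-o(X)$. So the left side of \eqref{key2} is at least $-C\nu\cN-o(X)$. As $\nu$ is arbitrary, \eqref{key} is proved.

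\medskip\noindent\emph{Step 4: expansion of $L_{\e,b}$.}
We return to the given $\zeta$. In this step $b$ may also be replaced by $\tilde b:=1-b$. After rescaling the level by $a$, the indicator of the slab in \eqref{slabs} is $(H_k-H_{k+d})+F_k$, where $F_k:=f_k-f_{k+d}$. Expand \eqref{L1} bilinearly.

The term without $F_k$ is the value of $L_{\e,b}$ on $ax_1$, which is zero by \eqref{L2}. The mixed term is $\int\big(\Pi(x,\f(x))-\Pi(x,0)\big)dx$. Here $\Pi(x,p)$ is obtained from \eqref{L1}, or equivalently \eqref{L2}, on replacing $\cP(t,\tau)$ by
\[
\frac2t\fint\bar\zeta(x,x+t\omega)\,\big(\tau-a|t\omega_1-p|\big)_+ ,
\]
and similarly for $\cR$. This expression is the convolution in $p$ of a tent function of integral $O(\tau^2)$ with a $C^5$ function of $(t,p)$. So its derivatives in $(t,p)$ of order at most $4$ are $O(\tau^2t^{-6})$.

Moreover $\partial_p\Pi(x,0)=0$. To see this, put $W(s)=(\tau/t-|s|)_+$, and note that $t\partial_t+\tau\partial_\tau$ keeps $\tau/t$ fixed. By \eqref{dzeta}, the $p$-derivative at $p=0$ of the bracket in \eqref{L2} is
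\[
-2a\fint W'(a\omega_1)\Big(\frac{\zeta(x)+\zeta(y)-2\bar\zeta}t-t\partial_t\frac{\bar\zeta}t\Big)=-\frac{2a\zeta(x)}t\fint W'(a\omega_1)=0 .
\]
Thus the mixed term is $O(A^2)$, and for the cut-off $b$ it is $O(\tau_0A^2)$.

The remaining term is quadratic in $F_k$ and is controlled by \eqref{bilinear} and \eqref{approx}. On the support of $\tilde b$ we have $t=\tau^\e\to1$ uniformly. Consequently
\begin{equation}\label{top}
|L_{\e,\tilde b}(u)|\le C_bA^2,\qquad L_{\e,\tilde b}(u)=L_{0,\tilde b}(u)+o(A^2).
\end{equation}

\medskip\noindent\emph{Step 5: thin slabs.}
The quadratic term of $L_{\e,b}(u)$ is
\[
a\int_0^{\tau_0}\!\!\int\Big(b\,(1-\e)\Lambda_t+b\,\e R_t+\tau b'P_t\Big)(F_k,F_k)\,dk\,\frac{d\tau}\tau .
\]
Since $\int\|F_k\|_{L^2(B_7)}^2dk\lesssim\tau$, the range $\tau<A^3$, that is $t<t_2$, contributes $O(A^{3-3\e})=o(A^2)$. In the rest, replace $F_k$ by $g\delta_k$, where $g=h_k-h_{k+d}$. By \eqref{bilinear} and \eqref{approx}, the error is at most
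\[
CA^2\int_{A^3}^{\tau_0}(\alpha+\tau)\,\tau^{-5\e}\frac{d\tau}\tau\le C\tau_0^{1/2}A^2+o(A^2).
\]
The Cauchy--Schwarz inequality gives $|P_t(g\delta_k,g\delta_k)|\le Y_t^k(g)$. If $\bar g$ is the spherical mean of $g$ at radius $t$, then $g\bar g\ge-\frac14(\bar g-g)^2$, and therefore $R_t(g\delta_k,g\delta_k)\ge-2Y_t^k(g)-C\cB_t(g)$.

Now write $\zeta=\zeta_1+\zeta_2$, where $\zeta_1$ is $c_1$ times a fixed cut-off function supported in $B_2$ and equal to $1$ on $B_1$. Split $Q_t^k=Q_{t,1}^k+Q_{t,2}^k$ accordingly. Since $Z_t\ge c_*$ on $B_4$, we can fix an absolute $c_1>0$ such that $\zeta_2\ge0$ and $Q_{t,1}^k\le\frac14Y_t^k$. Put $Y(\tau):=\int Y_t^k(h_k-h_{k+d})\,dk$. By \eqref{split} and \eqref{carleson},
\[
\e L_{\e,b}(u)\ge a\int_{t_2}^1\Big(\big(\tfrac b2-|\tau b'|\big)Y-b\int Q_{t,2}^k(h_k-h_{k+d})\,dk\Big)\frac{dt}t-C\e\tau_0^{1/2}A^2-o(X).
\]
Add \eqref{key} for $\zeta_2$, and use $M^{\zeta_1}(1)\ge2c_1\cN(1,1)$. With Lemma \ref{lem:id}(i) and \eqref{violB}, we conclude that, if $c\le2c_1$,
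\begin{equation}\label{reduced}
L_{\e,\tilde b}(u)+a\int_{A^3}^{\tau_0}\big(\tfrac b2-|\tau b'|\big)Y\frac{d\tau}\tau+\big(\eta-o(1)\big)\frac X\e\le c\,\beta(u;B_1)^2+C\tau_0^{1/2}A^2 .
\end{equation}

\medskip\noindent\emph{Step 6: passage to the limit.}
First use \eqref{reduced} with one fixed $b$. By \eqref{top} and the bound $Y\lesssim t^{-2}A^2$,
\begin{equation}\label{apriori}
\cN=O(\e A^2),\qquad\int_{A^3}^{10^{-4}}Y\,\frac{d\tau}\tau\le CA^2 .
\end{equation}
Next, given a small $\theta>0$, choose $b$ with $\tau_0\le\theta^2$ and $|\tau b'|\le\theta$. Then \eqref{top}, \eqref{reduced} and \eqref{apriori} give
\begin{equation}\label{upper}
\limsup A^{-2}\big(L_{0,\tilde b}(u)-c\,\beta(u;B_1)^2\big)\le C\theta-\eta .
\end{equation}
We shall contradict this by a lower bound.

Along a subsequence, chosen independently of $\theta$, we have $\f/A\rightharpoonup\psi$ in $L^2$, and $\|\f/A-\psi\|_{L^2(B_1)}^2$ converges to some $e_0\ge0$. For a test function $\chi$,
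\[
\iint h_k(x')\chi(k,x')\,dk\,dx'=\int\!\!\int_{x_1}^{x_1+\f(x)}\chi(k,x')\,dk\,dx=\int\f\chi+O(A^2).
\]
So $h/A$, as a function of $(k,x')$, also converges weakly to $\psi$. By \eqref{carleson} and \eqref{apriori}, $\psi(x_1,\cdot)$ is affine on $B'_8$ for a.e.\ $|x_1|<7$. By \eqref{apriori} and lower semicontinuity,
\begin{equation}\label{logreg}
\int_{-1}^1\int\zeta(x)\,|\psi(x+le_1)-\psi(x)|^2dx\,\frac{dl}{|l|}<\infty .
\end{equation}
Negative values of $l$ are included because $\zeta$ is Lipschitz. In formulas involving $\psi$, the letters $a$ and $\zeta$ denote their limits.

The function $\Psi_{\tilde b}$ differs by a linear combination of $1$ and $|s|$ from
\[
F(s):=\int_0^1\tilde b(m)\,(|s|-m)_+\frac{dm}m .
\]
This $F$ is smooth on $(-1,1)$, with $F''(s)=\tilde b(|s|)/|s|$. By \eqref{linM}, \eqref{carleson} and \eqref{apriori}, $\Lambda_1[|s|]=o(A^2)$. Hence $L_{0,\tilde b}(u)=\Lambda_1[F]+o(A^2)$.

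Expand $F\big(a\omega_1+a(\f(y)-\f(x))/t\big)$ to second order in $(\f(x),\f(y))$. The terms of order $0$ and $1$ contribute nothing, by \eqref{Lambda}. The remainder is a sum of smooth multiples of $\f(x)^3$ not involving $\f(y)$, of $\f(y)^3$ not involving $\f(x)$, and of smooth multiples of $\f(x)^2\f(y)$ and $\f(x)\f(y)^2$. The first two are estimated directly, and the others by the last assertion of Lemma \ref{fourier}. We obtain $\Lambda_1[F]=G(\f)+O(\alpha A^2)$, where $G(g)$ denotes $\Lambda_1[\frac12a^2F''(a\omega_1)s^2]$ formed from the function $g$.

As in \eqref{split}, $G(g)$ is the sum of
\[
a^2\int g(x)^2\fint F''(a\omega_1)\big(\zeta(x)+\bar\zeta(x,x+\omega)\big)\,dx
\]
and a form bounded on $H^{-2}$. The coefficient of $g^2$ is non-negative, and on $B_1$ it is bounded below independently of $b$. The second form passes to the weak limit, by Rellich's theorem. Thus, for an absolute $c'>0$,
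\begin{equation}\label{lsc}
\liminf A^{-2}L_{0,\tilde b}(u)\ge G(\psi)+c'e_0 .
\end{equation}

It remains to estimate $G(\psi)$. Since $\psi$ is affine in $x'$, for $z=(l,z')$ we have
\[
\Delta_{z,\sigma}\psi(w)=\Delta_{le_1,\sigma}\psi(w)+\sigma(1-\sigma)\,z'\cdot\big(\nabla'\psi(w_1+(1-\sigma)l)-\nabla'\psi(w_1-\sigma l)\big).
\]
So the average of $\int\zeta\int_0^1|\Delta_{z,\sigma}\psi|^2\frac{d\sigma}{\sigma(1-\sigma)}\,dw$ over the direction of $z'$ has the form $E_0(l)+|z'|^2E_1(l)$, with $E_0,E_1\ge0$. Both functions are bounded and tend to $0$ as $l\to0$. For $E_0$ this follows from \eqref{logreg}, and for $E_1$ from the continuity of translations in $L^2$. The Jensen gap of $s^2$ is $|\Delta_{z,\sigma}\psi|^2/(\sigma(1-\sigma)t^2)$, so \eqref{Lambda} gives
\[
G(\psi)=\frac a2\,\partial_t\Big|_{t=1}\int\rho(l/t)\,\tilde b(a|l|/t)\,\big(E_0(l)+(t^2-l^2)E_1(l)\big)\frac{dl}{|l|} .
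\]
The terms in which the derivative falls on $\rho$ or on $t^2$ are non-negative. For small $\theta$, Lemma \ref{whitney}, applied as in Section \ref{sec:A}, bounds the first of them below by $c'\beta(\psi;B_1)^2$, after decreasing the absolute constant $c'$. Since $\tilde b$ has total variation $1$, the remaining term is at least $-C\sup_{|l|\le\tau_0/a}(E_0+E_1)$, which tends to $0$ with $\theta$.

Finally, $\limsup A^{-2}\beta(u;B_1)^2\le2\beta(\psi;B_1)^2+2e_0$. If $c\le c'/2$, then \eqref{lsc} contradicts \eqref{upper} for small $\theta$.\qed

\section{Proof of Proposition \ref{line}}\label{sec:line}
Let $y_0=5\pi/4$, $S(y)=(\sin y)/y$, and $v(x)=x+\frac{\theta}{2y_0}\sin(2y_0x)$, where $\theta>0$ is small. The difference quotient of $v$ on the interval with midpoint $x$ and length $t$ is $1+\theta\cos(2y_0x)S(y_0t)$. It exceeds $t^\gamma$ exactly when $t^\gamma<m(x)$, where $m(x)$ is the unique solution of
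\[
m=1+\theta\cos(2y_0x)\,S(y_0m^{1/\gamma}).
\]
Expanding in $\theta$, we find that the mean of $m$ over a period is
\[
\bar m=1+\frac{\theta^2}{2\gamma}\,y_0S(y_0)S'(y_0)+O(\theta^3).
\]
Both $S(y_0)$ and $S'(y_0)$ are negative, so $\bar m>1$.

Let $L$ be a large multiple of the period. Put $u=v$ on $[0,L]$, $u(x)=v(2L-x)$ on $[L,2L]$, and $u=0$ elsewhere. Since $v$ is increasing, $\int|u'|=2L$, and the right side of \eqref{sharp} is $4L/\gamma$. For $\lambda=1$ the left side is at least $4L\bar m/\gamma-O(1)$, which is larger when $L$ is large.\qed

\appendix
\section{Appendix}
In both lemmas $d\in\{14,15\}$.

\begin{lemma}\label{fourier}
Let $\chi\in C_c^\infty(\R^d\times\R^d)$ and $I(t)=\fint_{S^{d-1}}\int\chi(x,x+t\omega)f(x)g(x+t\omega)\,dx$. For $0<t\le2$ and $j\le2$,
\[
|(t\partial_t)^jI(t)|\le C\min\big\{\|f\|_{L^2}\|g\|_{L^2},\ t^{-4}\|f\|_{H^{-2}}\|g\|_{H^{-2}}\big\},
\]
where $C$ is bounded by a fixed Schwartz semi-norm of $\chi$. The $L^2$ bound remains true for kernels $\chi(x,y,\f(x),\f(y))$, with $\chi\in C_c^\infty$ and $\f$ any real measurable function.
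\end{lemma}

\begin{proof}
If $\chi$ is replaced by $1$, then $(t\partial_t)^jI$ is given by a Fourier multiplier. By the classical decay of the Fourier transform of the surface measure and of its derivatives, this multiplier is $O\big((1+t|\xi|)^{j-(d-1)/2}\big)=O\big((1+t|\xi|)^{-4}\big)$. In general, write $\chi$ as a Fourier integral in all its variables. Each exponential multiplies $f$ and $g$ by functions of modulus one, which preserves the $L^2$ norms. Multiplication by $e^{i\xi\cdot x}$ increases the $H^{-2}$ norm by a factor at most $C(1+|\xi|)^2$.
\end{proof}

\begin{lemma}\label{whitney}
For every $K\ge1$ there are $\kappa,C>0$ such that, for every $g\in L^2_{loc}(\R^d)$ and every measurable $Z\subset B_r$ with $|Z|\ge(1-\kappa)|B_r|$,
\[
\beta(g;B_{Kr})^2\le Cr^{-d}\int_Z\int_{1/8}^{7/8}\int_{B_{4Kr}}|\Delta_{z,\sigma}g(w)|^2\,dw\,d\sigma\,dz .
\]
\end{lemma}

\begin{proof}
Let $Q\subset B_{4Kr}$ be a cube circumscribed about $B_{Kr}$. Whitney's inequality, in its form with the averaged modulus of smoothness (see \cite{Bru,DS}), states that
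\[
\beta(g;Q)^2\le C_Kr^{-d}\iint|g(x)-2g(x+z)+g(x+2z)|^2dx\,dz,
\]
the integral being over $|z|<r/2$ and $[x,x+2z]\subset Q$. For $\sigma\in[\frac18,\frac14]$ and $w=x+2\sigma z$,
\[
\sigma\big(g(x)-2g(x+z)+g(x+2z)\big)=\Delta_{2z,\sigma}g(w)-\Delta_{z,2\sigma}g(w).
\]
Averaging in $\sigma$ bounds $\beta(g;Q)^2$ by the right side of the lemma with $Z=B_r$, restricted to triples contained in $Q$. Since $\Delta_{z,\sigma}$ annihilates affine functions, the vectors $z\in B_r\setminus Z$ contribute at most $C_K\kappa\,\beta(g;Q)^2$. For small $\kappa$ this is absorbed by the left side.
\end{proof}

\end{document}
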